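\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Esg}{\mathcal{E}^{\mathrm{sg}}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the limiting behavior of $p$-harmonic maps]{A short proof of the limiting behavior of minimizing $p$-harmonic maps in 3d as $p\nearrow 2$}
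\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-minimizer, finite fundamental group, $\eta$-compactness, singular projection, stationary varifold, Plateau problem}
\subjclass[2020]{58E20, 49J45, 49Q20}

\begin{document}

\begin{abstract}
Bulanyi, Van Schaftingen and Van Vaerenbergh described the limit, as $p\nearrow2$, of minimizing $p$-harmonic maps from a three-dimensional domain into a compact manifold with finite fundamental group. The energy concentrates on a mass-minimizing network of segments, and away from this network the maps converge to a locally minimizing harmonic map. We give a short proof of their interior and global theorems. It rests on mollification at a scale selected by Fubini's theorem and on the singular projection of Hardt and Lin. It needs no triangulation and no Luckhaus lemma, and it removes some hypotheses at the boundary.
\end{abstract}

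\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\N\subset\R^\nu$ be a compact connected smooth submanifold without boundary. A datum $g\in W^{1/2,2}(\partial\Omega,\N)$ has a minimizing harmonic extension as soon as it has one extension in $W^{1,2}(\Omega,\N)$. This is always the case when $\N$ is simply connected \cite{HL}. Otherwise $g$ may force a line of defects, whose Dirichlet energy is infinite. For $p<2$, the $p$-energy of such a line is of order $1/(2-p)$ per unit length. One is thus led to minimize the $p$-energy and to follow, as $p\nearrow2$, the minimizers together with their rescaled energy measures and stress-energy tensors
\[
\mu_u=(2-p)\frac{|Du|^p}{p}\,dx,\qquad
T_u=(2-p)\Bigl(\frac{|Du|^p}{p}\,\mathrm{Id}-|Du|^{p-2}Du^{\mathrm T}Du\Bigr).
\]

Planar domains were treated in \cite{HL95} for the circle and in \cite{VV} for general targets. In higher dimensions, Stern \cite{Stern} studied stationary maps into the circle, and a $\Gamma$-limit for Abelian fundamental groups is computed in \cite{CLOO}. The case of a finite, possibly non-Abelian, fundamental group in dimension three is due to Bulanyi, Van Schaftingen and Van Vaerenbergh \cite{BVV}, who built on Canevari's analysis of the Landau--de Gennes model \cite{Can}. Ginzburg--Landau counterparts have since been obtained, also through Luckhaus-type constructions, by Canevari, Fu and Wang \cite{CFW1,CFW2}.

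Our purpose is to give a short proof of the following result, which is \cite[Theorem~1.1]{BVV} with a weaker hypothesis in (iii).

\begin{theorem}\label{thm:main}
Assume that $\pi_1(\N)$ is finite. Let $g\in W^{1/2,2}(\partial\Omega,\N)$, let $1\le p_n<2$ with $p_n\nearrow2$, and let $u_n$ minimize the $p_n$-energy among the maps in $W^{1,p_n}(\Omega,\N)$ with trace $g$. Set $\mu_n=\mu_{u_n}$. Then
\begin{equation}\label{eq:bound}
\limsup_{n\to\infty}\mu_n(\Omega)\le C(\partial\Omega,\N)\,|g|_{W^{1/2,2}}^2 .
\end{equation}
Along a subsequence, $\mu_n$ converges weakly$^*$ on $\overline\Omega$ to a measure $\mu_*$, with support $S_*$. There are a map $u_*:\Omega\to\N$, at most countably many closed segments $L_j\subset\overline\Omega$ with $S_*\cap\Omega=\bigcup_jL_j\cap\Omega$, and loops $\gamma_j\in C(\Sph^1,\N)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $u_n\to u_*$ almost everywhere.
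\item For $1\le q<2$, $u_n\to u_*$ in $W^{1,q}_{\loc}(\Omega)$ and, with $C=C(\diam\Omega,\N)$,
\[
\limsup_{n\to\infty}\int_\Omega\bigl(\dist(x,\partial\Omega)|Du_n|\bigr)^q\le C|\Omega|+\frac{C}{2-q}\limsup_{n\to\infty}\mu_n(\Omega).
\]
\item Suppose that, for a finite set $F\subset\partial\Omega$,
\begin{equation}\label{eq:g}
g\text{ is locally Lipschitz on }\partial\Omega\setminus F,\qquad
|D_\top g|\le\frac{\mathrm{const}}{\min\{1,\dist(\cdot,F)\}}.
\end{equation}
Then for $1\le q<2$, $u_n\to u_*$ in $W^{1,q}(\Omega)$ and, with $C=C(g,\Omega,\N)$,
\[
\limsup_{n\to\infty}\int_\Omega|Du_n|^q\le C+\frac{C}{2-q}\limsup_{n\to\infty}\mu_n(\Omega).
\]
\item The family $(L_j)$ is locally finite in $\Omega$, and $S_*$ has no free end in $\Omega$.
\item $u_*\in W^{1,2}_{\loc}(\Omega\setminus S_*,\N)$. For every open $K\Subset\Omega\setminus S_*$, it minimizes $\int_K|Dv|^2$ among the $v\in W^{1,2}(K,\N)$ with $v-u_*\in W^{1,2}_0(K)$. It is smooth outside a locally finite subset $S_0$ of $\Omega\setminus S_*$.
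\item The loop $\gamma_j$ represents the class of $u_*$ around $L_j$, and
\[
\mu_*\mres\Omega=\sum_j\Esg(\gamma_j)\,\Haus^1\mres(L_j\cap\Omega),\qquad \mu_*(\Omega)\le\liminf_{n\to\infty}\mu_n(\Omega).
\]
In $\Omega$, $T_{u_n}$ converges weakly$^*$ to $A_*\mu_*$, where $A_*$ is the orthogonal projection onto the tangent line of $S_*$. The varifold $(\mathrm{Id},A_*)_\#(\mu_*\mres\Omega)$ is stationary.
\item If $U\Subset\Omega$ is a Lipschitz domain in which the pair $(S_*\cap\overline U,u_*)$ is admissible, then this pair has the least mass among the admissible pairs with the same trace on $\partial U$. Every compact subset of $\Omega$ lies in such a domain $U$, which can be chosen so that $u_*|_{\partial U}\in W^{1/2,2}(\partial U)$.
\item If $\partial\Omega$ is homeomorphic to $\Sph^2$ and $g\in W^{1,2}(\partial\Omega,\N)$, then $S_*=\emptyset$ and $u_*$ is a minimizing harmonic extension of $g$, smooth outside the discrete set $S_0$.
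\end{enumerate}
\end{theorem}

Here $\Esg(\gamma)$ is the infimum of $\sum_k\frac12\int_{\Sph^1}|f_k'|^2$ over the \emph{resolutions} of $\gamma$. These are the finite families of $C^1$ loops $f_k$ for which some continuous map, from a disk with circular holes into $\N$, equals $\gamma$ on the outer circle and $f_k$ on the $k$-th inner circle. The terms used in (vii) have the following meaning.

\begin{defn}\label{def:adm}
A pair $(S,v)$ is \emph{admissible} in a bounded Lipschitz domain $U$ if:
\begin{itemize}
\item $S\subset\overline U$ is a finite union of closed segments $K_i$ of positive length, which meet one another and $\partial U$ only at endpoints;
\item $v\in W^{1,2}_{\loc}(\overline U\setminus S,\N)$, and $v$ is continuous outside a locally finite subset of $U\setminus S$.
\end{itemize}
Deleting a locally finite set from an open subset of $\R^3$ does not change its fundamental group. Hence $v$ has a well-defined homotopy class $\gamma_i$, up to orientation, on the small circles around $K_i$ that avoid its discontinuities. The \emph{mass} of the pair is $\M(S,v)=\sum_i\Esg(\gamma_i)\Haus^1(K_i)$.
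\end{defn}

This is the class of competitors of \cite[Section~6]{BVV}, except that we allow free ends. As in \cite{CFW2}, we make explicit the regularity up to $\partial U\setminus S$ that gives the trace its meaning. In \cite{BVV} the mass of $S$ is the infimum of $\M(S,v)$ over $v$, so (vii) contains \cite[Proposition~6.4]{BVV}.

The proof has three main points.
\begin{enumerate}
\item On a surface, a map with $p$-energy at most $C/(2-p)$ can be mollified, at a suitable scale, into a map that stays close to $\N$ outside boundedly many disks. If $C$ is small, there are no such disks (Lemma~\ref{lem:scale}). This one fact gives $\eta$-compactness, both inside and at the boundary, and the sharp lower bound for the energy. It replaces the triangulations of spheres and cylinders in \cite{BVV}.
\item The extension inequality behind $\eta$-compactness also gives a uniform $W^{1,s}$ bound with $s>2$ away from $S_*$. A harmonic correction of the boundary values then replaces the Luckhaus lemma.
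\item Projecting a map onto $\N$ costs a factor $C/(2-p)$, which the rescaling cancels. At leading order, maps can therefore be glued by a plain cutoff. The resulting comparison (Proposition~\ref{prop:comparison}) gives both the upper bound for the density and the Plateau property.
\end{enumerate}

Several ingredients come from earlier work. The projection, and the passage from an extension inequality to higher integrability, are due to Hardt, Kinderlehrer and Lin \cite{HL,HKL}. Mollifying and projecting goes back to Schoen and Uhlenbeck \cite{SU83}, and our choice of scale is akin to Haj\l asz's choice of a truncation level \cite{Haj}. The differential inequality in Proposition~\ref{prop:eta}, the stopping-time covering in Proposition~\ref{prop:Wq} and the competitors made of tubes and cones follow \cite{Can,BVV}. The growing disks are those of Jerrard \cite{Jer} and Sandier \cite{San}, used for the $p$-energy in \cite{VV}. The blow-up in Proposition~\ref{prop:rect} is that of Ambrosio and Soner \cite{AS}. Lemma~\ref{lem:cone} is a variant of a theorem of Allard and Almgren \cite{AA}, proved here with a counting function that also appears in \cite[Section~7]{BVV}. The five results that we quote without proof are stated in Section~\ref{sec:quoted}.

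The same tools give the global result \cite[Theorem~1.2]{BVV}, without the assumption made there that $Du_n$ is continuous at the boundary.

\begin{theorem}\label{thm:global}
In Theorem~\ref{thm:main}, assume in addition that $\Omega$ is a strongly convex $C^2$ domain, that \eqref{eq:g} holds, and that $g$ is homotopically nontrivial around each point of $F$. Then:
\begin{enumerate}[label=(\roman*)]
\item $S_*\cap\partial\Omega=F$, and $S_*$ is contained in the convex hull of $F$;
\item there are finitely many $L_j$, and $S_*=\bigcup_jL_j$;
\item $(S_*,u_*)$ is admissible in $\Omega$ and has the least mass among the admissible pairs with trace $g$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Conventions and notation}
We discard the first few terms of the sequence and always assume $3/2\le p<2$. Constants never depend on $p$ or $n$. We write $B_r(x)$ for balls in $\R^3$ and $B^2_r$ for disks. A \emph{$p$-minimizer} is an $\N$-valued map that minimizes the $p$-energy for its own trace. We use freely that a Sobolev map restricts to a Sobolev map, with compatible traces, on almost every leaf of a foliation.

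We fix $\tau_0\in(0,1)$ such that the nearest point projection $\Pi$ onto $\N$ is smooth on $\{\dist(\cdot,\N)\le\tau_0\}$. There, the operator norm of $D\Pi$ is at most $1+C\dist(\cdot,\N)$.

Since $\pi_1(\N)$ is finite, the universal Riemannian covering $\widetilde\N$ is compact, and we embed it isometrically in a Euclidean space. For the same reason there are finitely many free homotopy classes of loops. The number $\Esg(\gamma)$ depends only on the class of $\gamma$, is unchanged when the orientation is reversed, and is positive when the class is nontrivial.

\subsection{Quoted results}\label{sec:quoted}
\begin{enumerate}[label=(Q\arabic*)]
\item \emph{Retraction} (\cite[Lemma~6.1]{HL}, in the form of \cite[Lemma~2.2]{BPV}). Let $\mathcal Y$ be a compact connected submanifold of a Euclidean space, contained in a cube $Q$. There are a closed set $X\subset Q\setminus\mathcal Y$, contained in finitely many affine subspaces of codimension $2$, and a locally Lipschitz retraction $\kappa:Q\setminus X\to\mathcal Y$ with $|D\kappa|\le C/\dist(\cdot,X)$. If $\mathcal Y$ is simply connected, the codimension can be taken to be $3$.

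\item \emph{Gehring's lemma} \cite[Chapter~V, Proposition~1.1]{Gia}. There is $\vartheta>0$ with the following property. Let $0\le h\in L^{3/2}(B_R)$ satisfy
\[
\fint_{B_r(x)}h^{3/2}\le b\Bigl(\fint_{B_{2r}(x)}h\Bigr)^{3/2}+\vartheta\fint_{B_{2r}(x)}h^{3/2}\quad\text{whenever }B_{2r}(x)\subset B_R .
\]
Then $\fint_{B_{R/2}}h^{3(1+\sigma)/2}\le C(\fint_{B_R}h^{3/2})^{1+\sigma}$, where $\sigma>0$ and $C$ depend only on $b$.

\item \emph{Partial regularity} \cite[Theorem~II]{SU82}. A locally minimizing harmonic map from an open subset of $\R^3$ into $\N$ is smooth outside a locally finite set.

\item \emph{Rectifiability} \cite[Theorem~2.83]{AFP}. Let $\mu$ be a Radon measure on an open set. Suppose that, for $\mu$-almost every $x$, the measures $\mu(x+r\,\cdot)/r$ converge as $r\to0$ to $\Theta(x)\Haus^1\mres\ell_x$, where $\ell_x$ is a line through $0$ and $\Theta(x)>0$. Then $\mu=\Theta\Haus^1\mres S$ for a countably rectifiable set $S$ with approximate tangent lines $\ell_x$.

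\item \emph{Lifting} \cite[Theorem~1]{BC}. A map in $W^{1,2}(B^2_1,\N)$ has a lifting in $W^{1,2}(B^2_1,\widetilde\N)$, unique up to a deck transformation.
\end{enumerate}

\subsection{Singular projection}

\begin{lemma}\label{lem:proj}
Let $O\subset\R^3$ be a bounded open set and let $W\in W^{1,p}(O,\R^\nu)$. There is $w\in W^{1,p}(O,\N)$ such that $w=W$ on $\{W\in\N\}$ and
\[
\int_{\{W\notin\N\}}|Dw|^p\le\frac{C(\N)}{2-p}\int_{\{W\notin\N\}}|DW|^p .
\]
If $O$ is Lipschitz and the trace of $W$ takes its values in $\N$, then $w$ has the same trace. For the target $\widetilde\N$, the same holds without the factor $1/(2-p)$, and also for $p=2$.
\end{lemma}

\begin{proof}
By projecting onto a large ball we may assume that $W$ takes its values well inside the cube of (Q1). Fix a small $\sigma>0$ with $3\sigma<\dist(X,\N)$. For $|a|<\sigma$ set
\[
W_a=W-\min\{1,\dist(W,\N)/\sigma\}\,a,
\]
so that $|DW_a|\le2|DW|$. At each point, either $W_a=W-a$ for every $a$, or $\dist(W_a,X)\ge\sigma$ for every $a$. As $X$ has codimension $2$, it follows that $\fint_{|a|<\sigma}\dist(W_a,X)^{-p}\,da\le C/(2-p)$. By Fubini's theorem, we can choose $a$ such that $W_a\notin X$ almost everywhere and
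\[
\int_{\{W\notin\N\}}\frac{|DW|^p}{\dist(W_a,X)^p}\le\frac C{2-p}\int_{\{W\notin\N\}}|DW|^p .
\]
The maps $\kappa_k=\min\{1,k\dist(\cdot,X)\}\,\kappa$ are Lipschitz, satisfy $|D\kappa_k|\le C/\dist(\cdot,X)$, and fix $\N$ for large $k$. Hence $\kappa_k\circ W_a$ converges weakly in $W^{1,p}$ to $w=\kappa\circ W_a$, which has the stated properties. For $\widetilde\N$ the codimension is $3$, so the average over $a$ is bounded for $p\le2$.
\end{proof}

\subsection{Minimizing $p$-harmonic maps}
The homogeneous extension of a map $f\in W^{1,p}(\partial B_r,\N)$ satisfies
\begin{equation}\label{eq:cone}
\int_{B_r}\bigl|D\bigl(f(rx/|x|)\bigr)\bigr|^p=\frac r{3-p}\int_{\partial B_r}|D_\top f|^p .
\end{equation}
Comparing a $p$-minimizer $u$ in $\Omega$ with such extensions shows that
\begin{equation}\label{eq:mono}
r\mapsto r^{p-3}\int_{B_r(x)}|Du|^p\quad\text{is nondecreasing for }r<\dist(x,\partial\Omega).
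\end{equation}
If $\zeta$ is a smooth vector field on $\R^3$ with bounded derivative and $\Phi_t=\mathrm{id}+t\zeta$, a change of variables gives
\begin{equation}\label{eq:var}
\mu_{u\circ\Phi_t}\bigl(\Phi_t^{-1}(\Omega)\bigr)=\mu_u(\Omega)-t\int_\Omega T_u:D\zeta+O(t^2)\mu_u(\Omega),
\end{equation}
uniformly in $u$ and $p$. For a $p$-minimizer we deduce, first for compactly supported fields and then by approximation, that
\begin{equation}\label{eq:stat}
\int_\Omega T_u:D\zeta=0\quad\text{if }\zeta\in C^1(\overline\Omega,\R^3)\text{ vanishes on }\partial\Omega .
\end{equation}

\section{Extension by mollification}

\subsection{Choice of the scale}
Let either $\Sigma=\Sigma'=\Sph^2$, or $\Sigma=B^2_3$ and $\Sigma'=\overline B{}^2_2$. For $f\in W^{1,p}(\Sigma,\N)$, $x\in\Sigma'$ and $0<\eps<1$, let $f_\eps(x)$ be the mean of $f$ over the geodesic disk $\Delta_\eps(x)$. Averaging commutes with rotations of the sphere and with translations of the plane, so $|Df_\eps|\le|Df|_\eps$. In particular $f_\eps$ is Lipschitz, and $\|Df_\eps\|_{L^q(\Sigma')}\le\|Df\|_{L^q(\Sigma)}$ for $1\le q\le p$. We also have the usual estimate $\|f_\eps-f\|_{L^p}\le C\eps\|Df\|_{L^p}$.

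\begin{lemma}\label{lem:scale}
Given $f\in W^{1,p}(\Sigma,\N)$ and $\tau,\eps_0\in(0,1)$, there is $\eps\in(0,\eps_0)$ such that the set $\{x\in\Sigma':\dist(f_\eps(x),\N)>\tau\}$ is covered by at most
\[
C\tau^{-2}\eps_0^{p-2}(2-p)\int_\Sigma|Df|^p
\]
disks of radius $2\eps$ centered in that set. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $\dist(f_\eps(x),\N)\le C_0\eps^{-1}\int_{\Delta_\eps(x)}|Df|$ with $C_0\ge1$. Put $t=\tau/(8C_0)$ and $I(\eps)=\int_{\{|Df|>t/\eps\}}|Df|$. Fubini's theorem gives
\[
\int_0^{\eps_0}\frac{I(\eps)}{\eps}\,\eps^{1-p}\,d\eps\le\frac{t^{1-p}}{p-1}\int_\Sigma|Df|^p\le\frac2t\int_\Sigma|Df|^p .
\]
Since $\int_0^{\eps_0}\eps^{1-p}\,d\eps=\eps_0^{2-p}/(2-p)$, some $\eps<\eps_0$ satisfies
\[
\frac{I(\eps)}\eps\le\frac2t\,\eps_0^{p-2}(2-p)\int_\Sigma|Df|^p .
\]
If $\dist(f_\eps(x),\N)>\tau$, then $\int_{\Delta_\eps(x)}|Df|>8t\eps$. As $\Delta_\eps(x)$ has area less than $4\eps^2$, it contributes more than $4t\eps$ to $I(\eps)$. A disjoint family of such disks thus has at most $I(\eps)/(4t\eps)$ members. Take a maximal family and double the radii.
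\end{proof}

\begin{lemma}\label{lem:ext}
There are $\eta_0,C>0$, depending only on $\N$, with the following property. If $f\in W^{1,p}(\Sph^2,\N)$ satisfies $(2-p)\int_{\Sph^2}|Df|^p\le\eta_0$, and $0<\theta\le1$, then $f$ has an extension $w\in W^{1,p}(B_1,\N)$ with
\[
\int_{B_1}|Dw|^p\le C(\theta+2-p)\int_{\Sph^2}|Df|^p+\frac C\theta\min\Bigl\{1,\int_{\Sph^2}|Df|\Bigr\}^p .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:scale} with $\tau=\tau_0$ and $\eps_0=(2-p)^2\le1/4$, noting that $\eps_0^{p-2}\le e^{2/e}$. If $\eta_0$ is small, the number of disks is less than one. So $h=\Pi\circ f_\eps$ is a Lipschitz map from $\Sph^2$ to $\N$, with $|Dh|\le C|Df_\eps|$ and $|h-f|\le2|f_\eps-f|$.

In the shell $1-\eps<r<1$, the map $W(r\omega)=f(\omega)+\frac{1-r}\eps(h-f)(\omega)$ satisfies $\int|DW|^p\le C\eps\int_{\Sph^2}|Df|^p$. Lemma~\ref{lem:proj} turns it into an $\N$-valued map with the same traces. Since $\eps<(2-p)^2$, the energy of this map is at most $C(2-p)\int_{\Sph^2}|Df|^p$.

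As $\Sph^2$ is simply connected, $h$ has a lifting $\tilde h:\Sph^2\to\widetilde\N$, and $|D\tilde h|=|Dh|$. Let $c$ be the mean of $\tilde h$. The compactness of $\widetilde\N$ and the embedding $W^{1,1}(\Sph^2)\subset L^2(\Sph^2)$ give $\|\tilde h-c\|_{L^p}\le C\min\{1,\|Df\|_{L^1}\}$. In $B_{1-\eps}$ consider
\[
\widetilde W(r\omega)=c+\Bigl(1-\frac{2(1-\eps-r)}\theta\Bigr)_+\bigl(\tilde h(\omega)-c\bigr).
\]
This map is constant on $B_{1/4}$, and its energy is at most $C\theta\int|Df|^p+C\theta^{1-p}\int|\tilde h-c|^p$. Project it onto $\widetilde\N$ by Lemma~\ref{lem:proj} and compose with the covering map. This fills $B_{1-\eps}$, with trace $h$ and with the required estimate.
\end{proof}

\subsection{$\eta$-compactness}
We treat balls and half-balls together. Let $H$ be $\R^3$ or $\{x_3>0\}$, and let $G_\rho=B_\rho\cap H$.

\begin{prop}\label{prop:eta}
Let $\Lambda\ge1$ and $u\in W^{1,p}(G_2,\N)$. Suppose that $\int_{G_\rho}|Du|^p\le\Lambda\int_{G_\rho}|Dw|^p$ whenever $\rho<2$ and $w\in W^{1,p}(G_\rho,\N)$ has the same trace as $u$. If $H$ is the half-space, suppose also that the trace of $u$ on $B_2\cap\partial H$ is $\Lambda$-Lipschitz. Then, with $\eta,C>0$ depending only on $\Lambda$ and $\N$,
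\[
(2-p)\int_{G_2}|Du|^p\le\eta\quad\Longrightarrow\quad\int_{G_1}|Du|^p\le C .
\]
\end{prop}

\begin{proof}
If $2-p>\eta$, the conclusion holds with $C=1$, so assume that $2-p\le\eta$. Let $E(\rho)=\int_{G_\rho}|Du|^p$ and $e=1+E'$. Then $(2-p)\int_1^2e\le2\eta$, so the set $R$ of radii $\rho\in(1,2)$ with $(2-p)e(\rho)\le4\eta$ has measure at least $1/2$.

For almost every $\rho\in R$, the trace of $u$ on $\partial G_\rho$ has $p$-energy at most $Ce(\rho)$, and $\overline G_\rho$ is uniformly bilipschitz to $\overline B_1$. If $\eta$ is small, Lemma~\ref{lem:ext} applies with $\theta=e(\rho)^{-1/2}$ and gives $E(\rho)\le Ce(\rho)^{1/2}$. Thus $E^2\le C_1(1+E')$ almost everywhere on $R$. Either $E(1)^2\le2C_1$, or $E'/E^2\ge1/(2C_1)$ on $R$. In the second case, $1/E(1)\ge\int_RE'/E^2\ge1/(4C_1)$.
\end{proof}

We apply this to a $p$-minimizer $u$ in $\Omega$ in two settings.
\begin{enumerate}[label=(\Alph*)]
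\item The trace of $u$ is arbitrary, $d=\dist(\cdot,\partial\Omega)$ and $L=2$. Constants depend only on $\N$.
\item The trace $g$ satisfies \eqref{eq:g} and $d=\min\{1,\dist(\cdot,F)\}$. Constants, including $L\ge2$, depend on $g$, $\Omega$ and $\N$.
\end{enumerate}

\begin{cor}\label{cor:eta}
In both settings there are $\eta,C>0$ such that, for $x\in\overline\Omega$ and $r>0$,
\begin{equation}\label{eq:good}
Lr\le d(x)\quad\text{and}\quad\mu_u(B_{Lr}(x))\le\eta r^{3-p}
\end{equation}
imply that $\int_{\Omega\cap B_r(x)}|Du|^p\le Cr^{3-p}$.
\end{cor}

\begin{proof}
If $B_{2r}(x)\subset\Omega$, rescale and apply Proposition~\ref{prop:eta} with $H=\R^3$. Otherwise we are in setting (B), and some $y\in\partial\Omega$ satisfies $|x-y|<2r$. There is a $\beta$-bilipschitz homeomorphism $\Phi$ of $\R^3$ with $\Phi(0)=y$ and $\Phi(B_{r_0}\cap\{x_3>0\})=\Phi(B_{r_0})\cap\Omega$, where $\beta$ and $r_0$ depend only on $\Omega$. For large $L$ we have $6\beta r\le r_0$ and
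\[
B_r(x)\subset\Phi(B_{3\beta r})\subset\Phi(B_{6\beta r})\subset B_{Lr/2}(x).
\]
On the last ball $d\ge r$, so that $|D_\top g|\le C/r$. Proposition~\ref{prop:eta} therefore applies to $z\mapsto u(\Phi(3\beta rz))$.
\end{proof}

\subsection{$W^{1,q}$ estimates}

\begin{prop}\label{prop:Wq}
Let $1\le q<p$. In settings (A) and (B), respectively,
\[
\int_\Omega(d\,|Du|)^q\le C|\Omega|+\frac{C}{p-q}\mu_u(\Omega),\qquad
\int_\Omega|Du|^q\le C+\frac{C}{p-q}\mu_u(\Omega).
\]
In the first estimate $C=C(\diam\Omega,\N)$, and in the second $C=C(g,\Omega,\N)$.
\end{prop}

\begin{proof}
At a Lebesgue point $x\in\Omega$ of $|Du|^p$, condition \eqref{eq:good} holds for all small $r$. Let $r(x)$ be the largest $r\in2^{\mathbb Z}$ for which it holds. For each $r$, choose maximal $r$-separated subsets
\[
X_r\subset\{x:r(x)=r,\ d(x)<2Lr\},\qquad Y_r\subset\{x:r(x)=r,\ d(x)\ge2Lr\}.
\]
The balls $B_r(x)$ with $x\in X_r\cup Y_r$ and $r\in2^{\mathbb Z}$ cover almost all of $\Omega$. By Corollary~\ref{cor:eta} and H\"older's inequality, each of them contributes at most $Cr^{3-q}$ to $\int_\Omega|Du|^q$.

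If $x\in Y_r$, the maximality of $r(x)$ gives $\mu_u(B_{2Lr}(x))>\eta r^{3-p}$. For fixed $r$ these balls have bounded overlap, so $\#Y_r\le Cr^{p-3}\mu_u(\Omega)$. Since $d$ is bounded, the sets $Y_r$ contribute to either estimate at most
\[
C\mu_u(\Omega)\sum_{r\le\sup d}r^{p-q}\le\frac C{p-q}\mu_u(\Omega).
\]

It remains to consider the sets $X_r$. In setting (A), a point $x\in X_r$ contributes at most $Cr^3$ to the weighted integral, because $d<5r$ on $B_r(x)$. The balls $B_{r/2}(x)$ are disjoint and lie in $\Omega\cap\{r<d<5r\}$, so the sum over $x$ and $r$ is at most $C|\Omega|$. In setting (B), either $r>1/(2L)$, or $X_r$ lies within distance $2Lr$ of the finite set $F$. In both cases $\#X_r\le C$, and we conclude since $\sum_{r\le1}r^{3-q}\le2$.
\end{proof}

\section{Convergence to a harmonic map}\label{sec:conv}

Until Section~\ref{sec:proof} we assume only that $u_n$ is a $p_n$-minimizer in $\Omega$, that $p_n\nearrow2$ and that $\sup_n\mu_n(\Omega)<\infty$. By Proposition~\ref{prop:Wq}, we may pass to a subsequence such that $u_n\to u_*$ almost everywhere and weakly in $W^{1,q}_{\loc}(\Omega)$ for every $q<2$. H\"older's inequality and the limit $q\nearrow2$ give, for every open $O\subset\Omega$,
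\begin{equation}\label{eq:lsc}
\int_O|Du_*|^2\le\liminf_{n\to\infty}\int_O|Du_n|^{p_n}.
\end{equation}
As $|T_{u_n}|\le C\mu_n$, we may also assume that $\mu_n\rightharpoonup\mu_*$ and $T_{u_n}\rightharpoonup A_*\mu_*$ weakly$^*$ on $\overline\Omega$, where $A_*$ is a bounded field of symmetric matrices. Since $\tr T_u=(3-p)\mu_u$ and $T_u\le\mu_u\mathrm{Id}$, and by \eqref{eq:stat},
\begin{equation}\label{eq:A}
\tr A_*=1,\qquad A_*\le\mathrm{Id},\qquad\int_{\overline\Omega}A_*:D\zeta\,d\mu_*=0
\end{equation}
for every $\zeta\in C^1(\overline\Omega,\R^3)$ that vanishes on $\partial\Omega$.

Let $S_*=\spt\mu_*$ and $x\in\Omega$. By \eqref{eq:mono}, $\mu_*(B_r(x))/r$ is nondecreasing, so the density $\Theta(x)=\lim_{r\to0}\mu_*(B_r(x))/(2r)$ exists and is finite. If $\mu_*(\overline B_{2r}(x))<\eta r$ for some small $r$, then Corollary~\ref{cor:eta} gives $\mu_n(B_r(x))\to0$. Hence
\begin{equation}\label{eq:density}
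\Theta\ge\eta/4\quad\text{on }S_*\cap\Omega .
\end{equation}
In particular, $S_*\cap\Omega$ has Lebesgue measure zero.

\begin{lemma}\label{lem:gehring}
There is $s>2$ such that $\limsup_n\int_K|Du_n|^s<\infty$ for every $K\Subset\Omega\setminus S_*$.
\end{lemma}

\begin{proof}
Let $\overline B_{4R}(x_0)\subset\Omega\setminus S_*$, and write $u=u_n$ and $p=p_n$, with $n$ large. Corollary~\ref{cor:eta} bounds $\int_{B_{2R}(x_0)}|Du|^p$ independently of $n$. By \eqref{eq:mono}, $r^{p-3}\int_{B_{2r}(x)}|Du|^p$ is then bounded uniformly over the balls $B_{2r}(x)\subset B_R(x_0)$.

In such a ball, choose $\rho\in(r,2r)$ so that the means of $|Du|$ and $|Du|^p$ over $\partial B_\rho(x)$ are at most $C$ times their means over $B_{2r}(x)$. As $2-p$ is small, Lemma~\ref{lem:ext} applies on $\partial B_\rho(x)$ after rescaling. By minimality,
\[
\fint_{B_r(x)}|Du|^p\le C(\theta+2-p)\fint_{B_{2r}(x)}|Du|^p+\frac C\theta\Bigl(\fint_{B_{2r}(x)}|Du|\Bigr)^p,\qquad C=C(\N).
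\]
Fix $\theta$ so that $C(\theta+2-p)\le\vartheta$ for large $n$. Since $2p/3\ge1$, Jensen's inequality shows that $h=|Du|^{2p/3}$ satisfies the hypothesis of (Q2). Thus $\int_{B_{R/2}(x_0)}|Du_n|^{p_n(1+\sigma)}$ is bounded, and we can take $s=2+\sigma$.
\end{proof}

\begin{prop}\label{prop:harmonic}
We have $u_n\to u_*$ in $W^{1,2}_{\loc}(\Omega\setminus S_*)$, and $u_*$ satisfies (v) of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Let $K$ and $v$ be as in (v), and extend $v$ by $u_*$. By Lemma~\ref{lem:gehring} and Fatou's lemma, there is a smooth open set $V$, with $K\Subset V\Subset\Omega\setminus S_*$, such that a subsequence of $u_n|_{\partial V}$ is bounded in $W^{1,s}(\partial V)$. Because $s>2$, this subsequence converges to $u_*|_{\partial V}$ uniformly and in $W^{1/2,2}(\partial V)$. The harmonic extension $e_n$ of $(u_n-u_*)|_{\partial V}$ therefore tends to $0$ uniformly and in $W^{1,2}(V)$. So $\Pi(v+e_n)$ has the same trace as $u_n$ and tends to $v$ in $W^{1,2}(V)$.

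The $L^s$ bound implies that $\int_V|Du_n|^2-\int_V|Du_n|^{p_n}\to0$. By lower semicontinuity and the minimality of $u_n$,
\[
\int_V|Du_*|^2\le\liminf_n\int_V|Du_n|^2\le\limsup_n\int_V|Du_n|^2\le\int_V|Dv|^2 .
\]
This proves that $u_*$ is minimizing, and its regularity follows from (Q3). The choice $v=u_*$ gives strong convergence in $W^{1,2}(K)$ along a subsequence. As the argument applies to every subsequence, the whole sequence converges.
\end{proof}

\section{Energy bounds for line defects}\label{sec:bounds}

\subsection{The lower bound on a disk}

\begin{lemma}\label{lem:lower}
Let $f_n\in W^{1,p_n}(B^2_1,\N)$ have traces that converge to $\gamma$ in $W^{1,2}(\Sph^1)$. Then
\[
\liminf_{n\to\infty}\,(2-p_n)\int_{B^2_1}\frac{|Df_n|^{p_n}}{p_n}\ge\Esg(\gamma).
\]
\end{lemma}

\begin{proof}
We may assume that the lower limit is a finite limit, and we drop the index $n$. Extend $f$ to $B^2_3$ by $f(x/|x|)$, which adds a bounded amount of energy. Fix $\tau\in(0,\tau_0)$ and $\delta\in(0,1)$, and apply Lemma~\ref{lem:scale} with $\eps_0=\delta^{1/(2-p)}$. We obtain $\eps<\eps_0$ and at most $M$ disks of radius $2\eps$, with $M$ independent of $n$. On the rest of $\overline B{}^2_2$, the map $w=\Pi\circ f_\eps$ is defined and
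\[
\int|Dw|^p\le(1+C\tau)\int_{B^2_3}|Df|^p .
\]
Since $\eps_0\to0$, $f_\eps$ converges uniformly to $\gamma(x/|x|)$ on $\{3/2\le|x|\le2\}$. So for large $n$ the disks are centered in $B^2_{3/2}$, and $w|_{\partial B^2_2}$ is homotopic to $\gamma$.

Let the disks grow with a common radius $r$, from $r=2\eps$ to $r=1/2$. Whenever two of the closed disks meet, discard one of the two and replace $r$ by $3r$. The union of the disks never decreases, and there are at most $M$ jumps. Hence the disks are disjoint for every $r$ in a set $R$ obtained from $(2\eps,1/2)$ by deleting at most $M$ intervals of the form $[t,3t]$. The circles belonging to different $r\in R$ are disjoint too.

Fix $r\in R$. Let $l_k$ be the least length of a loop homotopic to $w$ on the $k$-th circle $\Gamma_k$. Shortest loops in these classes, run at constant speed, form a resolution of $\gamma$, so $\sum_kl_k^2/(4\pi)\ge\Esg(\gamma)$. The $l_k$ belong to a fixed finite set, and H\"older's inequality gives, uniformly in $r$,
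\[
\sum_k\int_{\Gamma_k}\frac{|Dw|^p}p\ge\sum_k\frac{l_k^p}{p(2\pi r)^{p-1}}\ge(1-o(1))\,\Esg(\gamma)\,r^{1-p}.
\]
Finally,
\[
(2-p)\int_Rr^{1-p}\,dr\ge2^{p-2}-2^{2-p}\delta-(2-p)M\log3\longrightarrow1-\delta .
\]
The limit in the statement is therefore at least $(1-\delta)\Esg(\gamma)/(1+C\tau)$. Let $\delta,\tau\to0$.
\end{proof}

\subsection{Comparison with an admissible pair}

\begin{prop}\label{prop:comparison}
Let $U\Subset\Omega$ be a Lipschitz domain such that $S_*\cap\partial U$ is finite. If $(S,v)$ is admissible in $U$ and $v$ has the same trace as $u_*$ on $\partial U\setminus(S\cup S_*)$, then $\mu_*(U)\le\M(S,v)$.
\end{prop}

\begin{proof}
Let $P$ consist of the points of $S_*\cap\partial U$ and the endpoints of the segments $K_i$ of $S$. For small $\delta>0$, the balls $\overline B_{2\delta}(a)$, $a\in P$, are disjoint and contained in $\Omega$. Put
\[
Z=\bigcup_{a\in P}\overline B_\delta(a),\qquad Z'=\bigcup_{a\in P}B_{2\delta}(a).
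\]
Constants in this proof are independent of $\delta$.

\emph{Step 1: tubes.} Shorten each $K_i$ by $\delta/2$ at both ends, and take what remains as the axis of a closed cylinder $\mathcal C_i$. In suitable coordinates $(x',x_3)$ we have $\mathcal C_i=\overline B{}^2_\rho\times I_i$. For small $\rho$ the cylinders are disjoint, lie in $U$, meet $S$ only along their axes, and have their bases in the interior of $Z$. We choose $\rho$ so that $v$ is continuous near their lateral surfaces.

Take a resolution $(f_k)$ of $\gamma_i$ with $\sum_k\frac12\int|f_k'|^2\le\Esg(\gamma_i)+\delta$, and distinct points $b_k\in B^2_\rho$. On the lateral surface of $\mathcal C_i$, the map $v$ is homotopic to $\gamma_i(x'/\rho)$. Hence there is a continuous map from $\mathcal C_i\setminus\bigcup_k(\{b_k\}\times I_i)$ to $\N$ that equals $v$ near the lateral surface and equals $f_k\bigl((x'-b_k)/|x'-b_k|\bigr)$ near $\{b_k\}\times I_i$. By mollifying in the remaining region and composing with $\Pi$, we can make it of class $W^{1,2}$ away from these lines.

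Substituting this map for $v$ in each cylinder gives a map $\bar v$ that belongs to $W^{1,p}(U\setminus Z,\N)$ for every $p<2$. We have
\[
(2-p)\int_{B^2_t}\bigl|D\bigl(f_k(x'/|x'|)\bigr)\bigr|^p=t^{2-p}\int_{\Sph^1}|f_k'|^p .
\]
So, as $p\nearrow2$, the measure $\mu_{\bar v}$ concentrates on the lines $\{b_k\}\times I_i$ with weights $\frac12\int|f_k'|^2$, and
\begin{equation}\label{eq:tubes}
\limsup_{p\nearrow2}\mu_{\bar v}(U\setminus Z)\le\M(S,v)+C\delta,\qquad
\limsup_{p\nearrow2}\mu_{\bar v}\bigl((U\cap Z')\setminus Z\bigr)\le C\delta .
\end{equation}

\emph{Step 2: gluing.} The closure of $\partial U\setminus Z$ is a compact null set that does not meet $S$, $S_*$ or the cylinders. Choose $\chi\in C^\infty_c(\Omega)$, equal to $1$ near this set and supported away from $S$, $S_*$ and the cylinders, such that $\int_{U\cap\spt\chi}|Dv|^2\le\delta$. On $\Omega\setminus Z$ define
\[
W_n=\begin{cases}\bar v+\chi\,(u_n-u_*)&\text{in }U,\\ u_n&\text{outside }U.\end{cases}
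\]
The traces agree on $\partial U\setminus Z$, so $W_n\in W^{1,p_n}(\Omega\setminus Z,\R^\nu)$. This map is $\N$-valued outside $Y=(U\cap\spt\chi)\setminus Z$. By Proposition~\ref{prop:harmonic}, $\limsup_n\int_Y|DW_n|^{p_n}\le\delta$.

Lemma~\ref{lem:proj} gives $w_n\in W^{1,p_n}(\Omega\setminus Z,\N)$ with $w_n=W_n$ outside $Y$ and $\limsup_n\mu_{w_n}(Y)\le C\delta$. By monotonicity, $\mu_*(\overline{Z'})\le C\delta$. Together with \eqref{eq:tubes}, this yields
\[
\limsup_n\mu_{w_n}(U\setminus Z)\le\M(S,v)+C\delta,\qquad\limsup_n\mu_{w_n}(Z'\setminus Z)\le C\delta .
\]

\emph{Step 3: cones.} For each $a\in P$, choose $r\in(\delta,2\delta)$ such that
\[
\int_{\partial B_r(a)}|Dw_n|^{p_n}\le\frac1\delta\int_{B_{2\delta}(a)\setminus B_\delta(a)}|Dw_n|^{p_n},
\]
and redefine $w_n$ in $B_r(a)$ by homogeneous extension. By \eqref{eq:cone}, the rescaled energy of these cones is at most $2\mu_{w_n}(Z'\setminus Z)$. The resulting map equals $u_n$ outside $U\cup Z'$, so the minimality of $u_n$ gives
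\[
\mu_*(U)\le\liminf_n\mu_n(U\cup Z')\le\M(S,v)+C\delta .
\]
Let $\delta\to0$.
\end{proof}

\begin{cor}\label{cor:line}
Suppose that $\mu_*=\theta\,\Haus^1\mres\ell$ in a ball $B\Subset\Omega$ centered on a line $\ell$, where $\theta>0$ is a constant. Then $\theta=\Esg(\gamma)$, where $\gamma$ is the class of $u_*$ around $\ell$.
\end{cor}

\begin{proof}
Let $U$ be a smaller concentric ball. The pair $(\ell\cap\overline U,u_*)$ is admissible by Proposition~\ref{prop:harmonic}, so Proposition~\ref{prop:comparison} gives $\theta\le\Esg(\gamma)$.

Conversely, consider cylinders $B^2_\rho\times I\Subset B$ with axis $\ell$. By Proposition~\ref{prop:harmonic} and Fubini's theorem, along a subsequence and for almost every $\rho$, we have $u_n\to u_*$ in $W^{1,2}(\partial B^2_\rho\times\{z\})$ for almost every $z\in I$. Fatou's lemma and Lemma~\ref{lem:lower} give
\[
\theta|I|\ge\limsup_n\mu_n(B^2_\rho\times I)\ge\int_I\liminf_n\,(2-p_n)\int_{B^2_\rho\times\{z\}}\frac{|Du_n|^{p_n}}{p_n}\,dz\ge|I|\,\Esg(\gamma).\qedhere
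\]
\end{proof}

\section{The singular set}

\subsection{Rectifiability and quantization}

\begin{prop}\label{prop:rect}
We have $\mu_*\mres\Omega=\Theta\Haus^1\mres S$, where $S$ is countably rectifiable and $\Theta$ takes finitely many positive values on $S$. Moreover, $A_*$ is $\mu_*$-almost everywhere in $\Omega$ the orthogonal projection onto the approximate tangent line of $S$.
\end{prop}

\begin{proof}
Let $x\in S_*\cap\Omega$ be a Lebesgue point of $A_*$ with respect to $\mu_*$. Let $\lambda$ be any limit of the measures $\mu_*(x+r\,\cdot)/r$ as $r\to0$. Then $\lambda(B_R)=2\Theta(x)R$ for all $R$, and $\Theta(x)>0$ by \eqref{eq:density}. By \eqref{eq:A}, $\int A_*(x):D\zeta\,d\lambda=0$ for all test fields $\zeta$. This means that $\lambda$ is invariant under translations along the range of $A_*(x)$.

Since $\lambda(B_R)$ grows linearly, this range has dimension at most one. Being symmetric with trace $1$, the matrix $A_*(x)$ is therefore the projection onto a line $\ell_x$. So $\lambda$ is the product of $\Haus^1\mres\ell_x$ with a measure $\sigma$ on $\ell_x^\perp$, and
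\[
\Theta(x)=\int\bigl(1-|y|^2/R^2\bigr)_+^{1/2}\,d\sigma(y)\quad\text{for all }R>0 .
\]
This forces $\sigma=\Theta(x)\delta_0$. Thus $\lambda=\Theta(x)\Haus^1\mres\ell_x$, and (Q4) applies.

The map $u_n(x+r\,\cdot)$ is a $p_n$-minimizer whose rescaled energy measure is $r^{p_n-3}\mu_n(x+r\,\cdot)$. By a diagonal argument, $\Theta(x)\Haus^1\mres\ell_x$ is itself, in $B_1$, the limit measure of a sequence of minimizers satisfying the assumptions of Section~\ref{sec:conv}. Corollary~\ref{cor:line}, applied to that sequence, shows that $\Theta(x)$ is one of the finitely many values of $\Esg$.
\end{proof}

\subsection{Local structure}

\begin{lemma}\label{lem:cone}
Let $\mu=\Theta\Haus^1\mres S$ be a finite measure on $B_R$, where $S$ is countably rectifiable and $\Theta$ takes finitely many positive values. Let $A$ be the projection onto the approximate tangent line. Assume that $\int A:D\zeta\,d\mu=0$ for all $\zeta\in C^1_c(B_R\setminus\{0\},\R^3)$. Then, for some $r>0$, $\mu\mres B_r$ is a finite sum of constant multiples of $\Haus^1$ on radii of $B_r$.
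\end{lemma}

\begin{proof}
Write $\omega=x/|x|$, $c=|A\omega|$, $m(r)=\mu(B_r)$ and $N(r)=\sum_{S\cap\partial B_r}\Theta$. The coarea formula gives
\begin{equation}\label{eq:coarea}
\int_{r_1}^{r_2}N=\int_{B_{r_2}\setminus B_{r_1}}c\,d\mu\le m(r_2)-m(r_1).
\end{equation}
We may test with $\zeta=\phi(|x|)x$ even when $\phi(0)\ne0$. Indeed, cutting this field off in $B_\eps$ changes $D\zeta$ there by a bounded amount, and $m(\eps)\to0$. We obtain $\int\bigl(\phi(|x|)+|x|\phi'(|x|)c^2\bigr)\,d\mu=0$. By the coarea formula again, this says that
\[
\frac{m(r)}r=\sum_{S\cap\partial B_r}\Theta c\le N(r)\quad\text{for almost every }r .
\]
With \eqref{eq:coarea}, it follows that $m(r)/r$ is nondecreasing. Let $m_0$ be its limit at $0$. Then $N\ge m_0$ almost everywhere, while $\frac1r\int_0^rN\le m(r)/r\to m_0$.

Only finitely many sums of values of $\Theta$ lie in any bounded interval. Hence $N=m_0$ on a set of positive measure. For almost every $r$ in this set,
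\[
m(r)\le rN(r)=rm_0\le\int_0^rN=\int_{B_r}c\,d\mu .
\]
So $c=1$, that is $A=\omega\otimes\omega$, $\mu$-almost everywhere in $B_r$.

Testing with $\phi(|x|)\psi(\omega)\omega$, where $\phi\in C^1_c(0,r)$, now gives $\int\phi'(|x|)\psi(\omega)\,d\mu=0$. Thus $\mu=d\rho\otimes\sigma$ in polar coordinates on $B_r$. By the coarea formula, $\sigma=\sum_{x\in S\cap\partial B_\rho}\Theta(x)\delta_{x/\rho}$ for almost every $\rho<r$, and this sum is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
\emph{The energy bound.} By the linear trace theorem, $g$ has an extension $W\in W^{1,2}(\Omega,\R^\nu)$ with $\int_\Omega|DW|^2\le C|g|^2_{W^{1/2,2}}$. Lemma~\ref{lem:proj} and minimality give $\mu_n(\Omega)\le C\int_\Omega|DW|^{p_n}$, which implies \eqref{eq:bound}. All the results from Section~\ref{sec:conv} onwards therefore apply. In particular, (i) and (v) hold.

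\emph{Assertions (ii) and (iii).} The estimates follow from Proposition~\ref{prop:Wq}. Since $S_*\cap\Omega$ is a null set, Proposition~\ref{prop:harmonic} shows that $Du_n\to Du_*$ in measure. The estimates for an exponent $q'\in(q,2)$ then give convergence in $L^q$, locally in (ii) and globally in (iii).

\emph{Assertions (iv) and (vi).} By Proposition~\ref{prop:rect}, \eqref{eq:A} and Lemma~\ref{lem:cone}, near each point of $S_*\cap\Omega$ the measure $\mu_*$ is carried by finitely many radii, with constant weights. There are at least two radii, because stationarity makes the weighted sum of their directions vanish. The points near which $\mu_*$ is not a constant multiple of $\Haus^1$ on a line thus form a locally finite subset of $S_*\cap\Omega$. After deleting them, the components of $S_*\cap\Omega$ are open segments, on each of which $\Theta$ is constant. Their closures $L_j$ form a locally finite family in $\Omega$.

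Corollary~\ref{cor:line} identifies the weight of $L_j$ as $\Esg(\gamma_j)$, where $\gamma_j$ is the class of $u_*$ around $L_j$. The rest of (vi) follows from \eqref{eq:A}, Proposition~\ref{prop:rect} and the weak$^*$ convergence of $\mu_n$.

\emph{Assertion (vii).} If $(S_*\cap\overline U,u_*)$ is admissible, its mass is $\mu_*(U)$ by (vi), and Proposition~\ref{prop:comparison} shows that it is minimal. Given a compact subset of $\Omega$, enclose it in a smooth domain compactly contained in $\Omega$, and consider the domains $U$ bounded by nearby parallel surfaces. For almost all of them, by the theorems of Sard and Fubini, $\partial U$ avoids the endpoints of the $L_j$, crosses the $L_j$ transversally, and satisfies $u_*|_{\partial U}\in W^{1,3/2}(\partial U)\subset W^{1/2,2}(\partial U)$. The pair $(S_*\cap\overline U,u_*)$ is then admissible by (iv) and (v).

\emph{Assertion (viii).} By (Q5), $g$ lifts in each chart of $\partial\Omega$, uniquely up to a deck transformation. As $\partial\Omega$ is simply connected, these liftings can be patched into a map $\tilde g\in W^{1,2}(\partial\Omega,\widetilde\N)$. Extend $\tilde g$ linearly, project onto $\widetilde\N$ by Lemma~\ref{lem:proj} with $p=2$, and compose with the covering map. This shows that $g$ has an extension in $W^{1,2}(\Omega,\N)$. For any such extension $v$, \eqref{eq:lsc} and minimality give
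\[
\int_\Omega|Du_*|^2\le\limsup_n\int_\Omega|Du_n|^{p_n}\le\int_\Omega|Dv|^2 .
\]
Hence $\mu_*=0$ and $S_*=\emptyset$. Moreover, $u_n$ converges weakly in $W^{1,3/2}(\Omega)$, so $u_*$ has trace $g$ and is a minimizing extension. Its regularity is given by (v).
\end{proof}

\section{Analysis up to the boundary}

We now make the assumptions of Theorem~\ref{thm:global}.

\subsection{Boundary repulsion}
The next proof is a barrier argument in the spirit of White \cite{White}, whose maximum principle is used at this point in \cite{BVV}.

\begin{prop}\label{prop:repulsion}
We have $S_*\cap\partial\Omega\subset F$, and $S_*$ lies in the convex hull of $F$.
\end{prop}

\begin{proof}
We first show that $A_*\ge0$. Inside $\Omega$, $A_*$ is a projection. At the boundary, let $d=\dist(\cdot,\partial\Omega)$ and test \eqref{eq:A} with $d\,(1-d/\eps)_+^2\,\xi$, where $\xi$ is any smooth field. Letting $\eps\to0$ gives $\int_{\partial\Omega}\xi\cdot A_*Dd\,d\mu_*=0$. So $A_*$ has a zero eigenvalue $\mu_*$-almost everywhere on $\partial\Omega$. The other two eigenvalues are at most $1$ and add up to $1$, so they are nonnegative.

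Given a ball $B_c(x_0)$, let $\zeta(x)=\psi(|x-x_0|)(x-x_0)$. Here $\psi$ is smooth, nondecreasing and eventually constant, and it vanishes exactly on $(-\infty,c]$. Then $A_*:D\zeta\ge\psi(|x-x_0|)$, and therefore
\begin{equation}\label{eq:barrier}
\int_{\overline\Omega}A_*:D\zeta\,d\mu_*\le0\quad\Longrightarrow\quad S_*\subset\overline B_c(x_0).
\end{equation}

Let $y\in\partial\Omega\setminus F$. By strong convexity, there is a ball $B_R(x_0)$ that contains $\overline\Omega\setminus\{y\}$ and has $y$ on its boundary. In a neighborhood $O$ of $y$, the rays from $x_0$ leave $\Omega$ transversally and $g$ is Lipschitz. Extend $u_n$ to $O\setminus\Omega$ as a constant along these rays. This extension is Lipschitz and does not depend on $n$. Take $c<R$ so close to $R$ that $\overline\Omega\setminus B_c(x_0)\subset O$.

For small $t>0$, the map $\Phi_t=\mathrm{id}+t\zeta$ moves points outwards along the rays. So $u_n\circ\Phi_t$ is defined in $\Omega$ and has trace $g$. By minimality and \eqref{eq:var},
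\[
\mu_n(\Omega)\le\mu_n(\Omega)-t\int_\Omega T_{u_n}:D\zeta+Ct^2+C(2-p_n).
\]
Let $n\to\infty$, divide by $t$ and let $t\to0$. Then \eqref{eq:barrier} shows that $y\notin S_*$.

Now let $B_c(x_0)$ be any ball containing $F$. The set $S_*\setminus B_c(x_0)$ is a compact subset of $\Omega$, so $\zeta$ can be cut off near $\partial\Omega$ without changing $D\zeta$ on $S_*$. By \eqref{eq:A} and \eqref{eq:barrier}, $S_*\subset\overline B_c(x_0)$. The intersection of all these closed balls is the convex hull of $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

\begin{proof}
Let $a\in F$. For small $r$, the cap $\Omega\cap\partial B_r(a)$ is bilipschitz to a disk, and $g$ is a nontrivial Lipschitz loop on its boundary. By Lemma~\ref{lem:lower} and Fatou's lemma, $\mu_*(\overline B_{2r}(a)\setminus B_r(a))>0$ for all small $r$. Together with Proposition~\ref{prop:repulsion}, this shows that $a$ lies in the closure of $S_*\cap\Omega$, and proves (i).

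If $R$ is small and $\zeta\in C^1_c(B_R(a)\setminus\{a\},\R^3)$, then $S_*\cap\spt\zeta$ is a compact subset of $\Omega$. Hence Lemma~\ref{lem:cone} applies to $\mu_*\mres\Omega$ around $a$, and only finitely many $L_j$ come near $a$. Assertion (ii) follows by compactness.

Near each point of $\partial\Omega\setminus F$ the measure $\mu_*$ vanishes. By Corollary~\ref{cor:eta} in setting (B) and by \eqref{eq:lsc}, $u_*$ is of class $W^{1,2}$ up to the boundary there. Its trace is $g$, by Theorem~\ref{thm:main}(iii). So $(S_*,u_*)$ is admissible in $\Omega$, and its mass is $\mu_*(\Omega)$.

Let $(S,v)$ be any admissible pair with trace $g$. We use the construction of Proposition~\ref{prop:comparison} with $U=\Omega$, taking for $P$ the endpoints of the segments of $S$. Step~1 is unchanged. Step~2 is not needed, and we set $w_n=\bar v$. Step~3 is unchanged for $a\in P\cap\Omega$.

For $a\in P\cap\partial\Omega$, we fill the convex set $\Omega\cap B_r(a)$, which contains a ball of radius $r/4$, by homogeneous extension from the center of that ball. The boundary values are $\bar v$ on $\Omega\cap\partial B_r(a)$ and $g$ on $\partial\Omega\cap B_r(a)$. By \eqref{eq:g}, $(2-p)\int_{\partial\Omega}|D_\top g|^p\le C$. So the rescaled energy of this filling is at most $C\mu_{\bar v}((\Omega\cap Z')\setminus Z)+C\delta$.

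The resulting map has trace $g$. By \eqref{eq:tubes} and minimality,
\[
\mu_*(\Omega)\le\liminf_n\mu_n(\Omega)\le\M(S,v)+C\delta .
\]
Letting $\delta\to0$ proves (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} W.~K. Allard and F.~J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AS} L. Ambrosio and H.~M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 27--49.
\bibitem{BC} F. Bethuel and D. Chiron, \emph{Some questions related to the lifting problem in Sobolev spaces}, Contemp. Math. \textbf{446} (2007), 125--152.
\bibitem{BPV} P. Bousquet, A.~C. Ponce and J. Van Schaftingen, \emph{Strong approximation of fractional Sobolev maps}, J. Fixed Point Theory Appl. \textbf{15} (2014), 133--153.
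\bibitem{BVV} B. Bulanyi, J. Van Schaftingen and B. Van Vaerenbergh, \emph{Limiting behavior of minimizing $p$-harmonic maps in 3d as $p$ goes to $2$ with finite fundamental group}, Arch. Ration. Mech. Anal. \textbf{249} (2025), article 29; arXiv:2401.03583.
\bibitem{Can} G. Canevari, \emph{Line defects in the small elastic constant limit of a three-dimensional Landau--de Gennes model}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 591--676.
\bibitem{CFW1} G. Canevari, H. Fu and W. Wang, \emph{Asymptotics of minimizers for Ginzburg--Landau-type functionals in high dimensions}, arXiv:2605.04442.
\bibitem{CFW2} G. Canevari, H. Fu and W. Wang, \emph{Singular limits for three-dimensional global minimizers of Ginzburg--Landau-type functionals: uniform estimates and singular sets}, arXiv:2606.27691.
\bibitem{CLOO} G. Canevari, V.~P.~C. Le, R. Oliver-Bonafoux and G. Orlandi, \emph{$\Gamma$-convergence of the $p$-Dirichlet energy for manifold-valued maps}, arXiv:2505.21257.
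\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Ann. of Math. Studies 105, Princeton University Press, 1983.
\bibitem{Haj} P. Haj\l asz, \emph{Approximation of Sobolev mappings}, Nonlinear Anal. \textbf{22} (1994), 1579--1591.
\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.
\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. \textbf{40} (1987), 555--588.
\bibitem{HL95} R. Hardt and F.-H. Lin, \emph{Singularities for $p$-energy minimizing unit vectorfields on planar domains}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 311--341.
\bibitem{Jer} R.~L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999), 721--746.
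\bibitem{San} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998), 379--403.
\bibitem{SU82} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.
\bibitem{SU83} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.
\bibitem{Stern} D. Stern, \emph{$p$-Harmonic maps to $S^1$ and stationary varifolds of codimension two}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1802.03053.
\bibitem{VV} J. Van Schaftingen and B. Van Vaerenbergh, \emph{Asymptotic behavior of minimizing $p$-harmonic maps when $p\nearrow2$ in dimension 2}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2301.06955.
\bibitem{White} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. \textbf{18} (2010), 421--432.
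\end{thebibliography}

\end{document}
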